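\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\begin{document}

\begin{center}
{\Large\bf On deleting vertices from twin-free graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A graph is $r$-twin-free if no two of its vertices have the same ball of radius $r$. A connected $r$-twin-free graph with at least two vertices is $r$-terminal if the deletion of any one vertex destroys $r$-twin-freeness. In 2007, Charon, Honkala, Hudry, and Lobstein left open whether $P_5$ is the only 2-terminal graph, and whether there are infinitely many $r$-terminal graphs for $r=3,4,5$. In this paper, we answer both questions and show that deleting more vertices does not help. First, for every $r\ge2$, we exhibit an infinite family of $r$-terminal graphs. Second, for every $r\ge3$, we obtain arbitrarily large connected $r$-twin-free graphs whose proper $r$-twin-free induced subgraphs all have order bounded in terms of $r$ alone. Third, for $r=2$, we prove the same statement with the bound $O(\log^2 n)$, where $n$ is the order of the graph. Hence $r=1$ is the only radius for which connected $r$-twin-free graphs can be generated by adding boundedly many vertices at a time while remaining $r$-twin-free.
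\end{abstract}

\section{Introduction}

Induction on a class of graphs usually requires a way to pass from a member of the class to a slightly smaller member. A result that guarantees such a step is called a chain theorem. When the class is closed under taking induced subgraphs, any vertex may be deleted. For other classes, one first asks whether some vertex can always be deleted, apart from finitely many exceptions. If this fails, the next question is whether a bounded number of vertices can be deleted together. We settle both questions for graphs whose vertices are determined by their balls of a given radius.

All graphs are finite and simple, and undefined terms can be found in \cite{diestel}. We denote the order of $G$ by $|G|$, the path on $n$ vertices by $P_n$, and the distance between $u$ and $v$ in $G$ by $d_G(u,v)$. The notation $H\subseteq G$ means that $H$ is an induced subgraph of $G$, and $H\subset G$ means that it is a proper one. Throughout, $r$ is a positive integer, and
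\[
B_G(v)=\{w\in V(G): d_G(v,w)\le r\}
\]
is the {\it ball} of $v$. Two distinct vertices are $r$-{\it twins} if they have the same ball, and a graph is $r$-{\it twin-free} if it has no such pair. These are exactly the graphs that admit an $r$-identifying code, a notion introduced by Karpovsky, Chakrabarty, and Levitin \cite{kcl} for locating faults in networks. A connected $r$-twin-free graph $G$ with $|G|\ge2$ is $r$-{\it terminal} if $G-x$ has $r$-twins for every vertex $x$. Note that $G-x$ is allowed to be disconnected.

The basic example of an $r$-terminal graph is $P_{2r+1}$. Auger \cite{auger} showed that every connected $r$-twin-free graph with at least two vertices contains this path as an induced subgraph. Terminal graphs were studied by Charon, Honkala, Hudry, and Lobstein \cite{chhl}. They proved that $P_3$ is the only 1-terminal graph, which is a chain theorem for $r=1$. They also constructed an $r$-terminal graph other than $P_{2r+1}$ for each $r\ge3$, and infinitely many $r$-terminal graphs for each $r\ge6$. This left two questions open. Is $P_5$ the only 2-terminal graph? Are there infinitely many $r$-terminal graphs when $r\in\{3,4,5\}$?

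In Section 2, we answer these questions by proving that, for all $r\ge2$ and $s\ge1$, the $s$th power of $P_{2rs+1}$ is $r$-terminal. Powers of paths have appeared before in this subject. Foucaud, Guerrini, Kov\v{s}e, Naserasr, Parreau, and Valicov \cite{extremal} used them to describe the graphs whose identifying codes need all but one vertex. In that setting, a vertex left out of the code stays in the graph, so all distances are preserved. Our examples depend on the fact that deleting a vertex can increase distances.

In Section 3, we allow several vertices to be deleted at once. The graphs of Section 2 are no obstacle to this weaker kind of chain theorem, since for $s\ge2$ each of them becomes the preceding one when $r$ suitable vertices are removed. Nevertheless, we prove two {\it gap theorems} that exclude such a result for every $r\ge2$. For $r\ge3$, there are arbitrarily large connected $r$-twin-free graphs in which every proper $r$-twin-free induced subgraph has at most $c$ vertices, where $c$ depends only on $r$. For $r=2$, there are such graphs $G$ with $c$ replaced by $400(\log_2|G|)^2$. Once a single vertex is deleted from one of these graphs, almost all the others must be deleted before the graph becomes $r$-twin-free again.

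We need a little more terminology. We write $[k]$ for $\{1,\ldots,k\}$. Two disjoint sets of vertices are {\it complete} to each other if all edges between them are present, and {\it anticomplete} if none is. They are {\it matched} if the edges between them form a perfect matching, and {\it comatched} if the non-edges between them do. The following facts are immediate from the definitions and the triangle inequality.

\begin{observation}\label{obs:basic}
Every graph $G$ has the following properties.
\begin{enumerate}[label=(\arabic*)]
\item $G$ is $r$-twin-free if and only if each of its components is $r$-twin-free.
\item If $H\subseteq G$ and $v\in V(H)$, then $B_H(v)\subseteq B_G(v)$.
\item If $v,v'$ are adjacent and $w\in B_G(v)-B_G(v')$, then $d_G(v,w)=r$. Moreover, every shortest path $v_0v_1\cdots v_r$ from $v$ to $w$ satisfies $d_G(v',v_j)=j+1$ for $0\le j\le r$.
\end{enumerate}
\end{observation}

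\section{Terminal graphs}

Let $P_n^s$ denote the $s$th power of $P_n$, in which two distinct vertices are adjacent if their distance in $P_n$ is at most $s$. The next theorem answers both questions of \cite{chhl}. In particular, the nine-vertex graph $P_9^2$ is 2-terminal.

\begin{theorem}\label{thm:terminal}
For all integers $r\ge2$ and $s\ge1$, the graph $P_{2rs+1}^s$ is $r$-terminal.
\end{theorem}

\noindent{\bf Proof.} Let $m=rs$ and $G=P_{2m+1}^s$. We take the vertices of $G$ to be the integers $-m,\ldots,m$, so that $d_G(u,v)=\lceil |u-v|/s\rceil$. Then $B_G(v)$ consists of the vertices $w$ with $|w-v|\le m$. The sum of the smallest and the largest members of this ball is $v$. Hence $G$ is $r$-twin-free, and it is clearly connected.

Let $x\in V(G)$ and $H=G-x$. By symmetry, we may assume $x\le0$. Let $j$ be the least positive integer such that $u=x+js$ is nonnegative. Then $j\le r$ and $0\le u\le s$. Since $r\ge2$, we have $u+1\le 2s\le m$, so both $u$ and $u+1$ are vertices of $H$. We show that they are $r$-twins in $H$.

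If $s=1$, then the component of $H$ containing $u$ and $u+1$ is the path on $x+1,\ldots,r$. Since $u\ge0$ and $(u+1)-(x+1)=j\le r$, both balls are equal to this component. We may therefore assume $s\ge2$. In this case we prove that both balls are equal to
\[
I=\{u+1-m,\ldots,m\}-\{x\}.
\]
By Observation \ref{obs:basic}(2), $B_H(u+1)\subseteq I$ and $B_H(u)\subseteq I\cup\{u-m\}$. The only path of length at most $r$ from $u$ to $u-m$ in $G$ is $u,u-s,\ldots,u-rs$. This path contains $x$, so $B_H(u)\subseteq I$.

Conversely, let $w\in I$. If $w\ge u$, then $w$ is within distance $r$ of both $u$ and $u+1$ in the subgraph induced by $\{u,\ldots,m\}$, which avoids $x$. So suppose $w<u$, and let $k=\lceil (u+1-w)/s\rceil$. Then $k\in[r]$. If $k=1$, then $w$ is adjacent to both $u$ and $u+1$. If $k\ge2$, let $v_i=u+1-is$ for $i\in[k-1]$. No $v_i$ equals $x$, because $v_i\equiv x+1\pmod s$ and $s\ge2$. Furthermore, $v_1$ is adjacent to both $u$ and $u+1$, and $0<v_{k-1}-w\le s$. Thus $v_1\cdots v_{k-1}w$ extends in $H$ to a path of length $k$ from each of $u$ and $u+1$. Hence $B_H(u)=B_H(u+1)=I$, as required. \hfill$\Box$

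\section{Gap theorems}

This section is devoted to the following two results.

\begin{theorem}\label{thm:gap3}
For every $r\ge3$, there is an integer $c$ with the following property. There exist arbitrarily large connected $r$-twin-free graphs $G$ such that every $r$-twin-free $H\subset G$ satisfies $|H|\le c$.
\end{theorem}

\begin{theorem}\label{thm:gap2}
There exist arbitrarily large connected $2$-twin-free graphs $G$ such that every $2$-twin-free $H\subset G$ satisfies $|H|\le 400(\log_2|G|)^2$.
\end{theorem}

In neither theorem is $H$ required to be connected. We do not describe $G$ directly. Instead, we construct a graph $G_0$ that has no $r$-twin-free induced subgraph of intermediate order, and then find $G$ inside $G_0$ by the next lemma.

\begin{lemma}\label{lem:gap}
Let $G_0$ be an $r$-twin-free graph whose vertex set is the union of $\ell$ cliques, and let $c,M$ be positive integers with $\ell c\le M<|G_0|$. Suppose that every $r$-twin-free $H\subseteq G_0$ with $|H|\le M$ satisfies $|H|\le c$. Then there exists a connected $r$-twin-free graph $G$ with $|G|>M$ such that every $r$-twin-free $H\subset G$ satisfies $|H|\le c$.
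\end{lemma}

\noindent{\bf Proof.} Among the $r$-twin-free induced subgraphs of $G_0$ with more than $M$ vertices, let $G$ be one of minimum order. Every $r$-twin-free $H\subset G$ has at most $M$ vertices, and hence at most $c$. If $G$ were disconnected, then by Observation \ref{obs:basic}(1) this would apply to each of its components. Since $G$ has at most $\ell$ components, we would obtain $|G|\le\ell c\le M$, a contradiction. \hfill$\Box$

\subsection{Radius at least three}

Our graph $G_0$ consists of a bounded number of cliques. To be distinguished from the rest of its clique, a vertex needs a particular path of length $r$. Two internal vertices of that path need paths of their own, so the requirements branch. We arrange that they cannot close up within a graph of intermediate order.

We first introduce a way of classifying vertices. Let $H$ be a graph whose vertex set is partitioned into at most $\ell$ nonempty cliques, called {\it layers}, and let $R\subseteq V(H)$. Let $\cal S$ consist of the layers and the one-element subsets of $R$. The $R$-{\it type} of a vertex $v$ is the function that assigns to each $S\in\cal S$ the number
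\[
\min\Big\{r+1,\ \max_{w\in S}d_H(v,w)\Big\}.
\]
There are at most $(r+2)^{\ell+|R|}$ different $R$-types.

\begin{lemma}\label{lem:type}
Let $H$ be $r$-twin-free, and let $v,v'$ be distinct vertices in the same layer that have the same $R$-type. Then, after interchanging $v$ and $v'$ if necessary, $H$ has a shortest path $v_0v_1\cdots v_r$ with $v_0=v$ such that the following hold for $0\le j\le r$.
\begin{enumerate}[label=(\arabic*)]
\item $d_H(v',v_j)=j+1$;
\item $v_j\notin R$;
\item the layer of $v_j$ contains a vertex at distance greater than $j$ from $v$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.} Since $v$ and $v'$ are not $r$-twins, we may assume that $B_H(v)-B_H(v')\ne\emptyset$. Observation \ref{obs:basic}(3) gives a shortest path satisfying (1). Suppose $v_j\in S\in\cal S$. By (1), the $R$-type of $v'$ takes a value at least $j+1$ at $S$. So does the $R$-type of $v$, which means that $S$ has a vertex at distance greater than $j$ from $v$. This proves (3). It also shows that $S\ne\{v_j\}$, which proves (2). \hfill$\Box$\medskip

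We now construct $G_0$. Fix $r\ge3$ and an integer $M\ge3$. By a theorem of Erd\H{o}s and Sachs \cite{girth}, there is a 4-regular graph $\Gamma$ of girth greater than $M$. By Petersen's theorem that every regular graph of positive even degree has a 2-factor (see \cite{diestel}), $\Gamma$ is the edge-disjoint union of two 2-factors. Orient each cycle of these 2-factors cyclically. Let $f$ and $g$ be the permutations of $\Omega=V(\Gamma)$ that send each vertex to its successor in the first and the second 2-factor, respectively.

For each $i\in\mathbb Z_5$ and $j\in[r]$, take two cliques
\[
A^i_j=\{a^i_j(\omega):\omega\in\Omega\}\quad\text{and}\quad B^i_j=\{b^i_j(\omega):\omega\in\Omega\}.
\]
These $10r$ disjoint cliques are the {\it main layers}. For all $i\in\mathbb Z_5$, join them as follows, where $\omega$ ranges over $\Omega$.
\begin{enumerate}
\item[(E1)] For $j\in[r-1]$, the layers $A^i_j,A^i_{j+1}$ are matched by the edges $a^i_j(\omega)a^i_{j+1}(\omega)$, and the layers $B^i_j,B^i_{j+1}$ are matched by the edges $b^i_j(\omega)b^i_{j+1}(\omega)$.
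\item[(E2)] The pairs $(A^i_1,A^{i+1}_1)$, $(B^i_1,A^{i+2}_1)$, and $(A^i_2,B^i_1)$ are comatched. Their non-edges are, respectively,
\[
a^i_1(\omega)\,a^{i+1}_1(f(\omega)),\qquad b^i_1(\omega)\,a^{i+2}_1(g(\omega)),\qquad a^i_2(\omega)\,b^i_1(\omega).
\]
\item[(E3)] The pairs $(A^i_2,A^{i+1}_1)$, $(B^i_2,A^{i+2}_1)$, and $(A^i_1,B^i_1)$ are complete.
\end{enumerate}
All other pairs of main layers are anticomplete. Finally, for each main layer $L$, add a new path $Q_L=p_1p_2\cdots p_{2r+1}$ and make $p_1$ complete to $L$. Each vertex of $Q_L$ is regarded as a layer by itself. The resulting graph is $G_0$. It has $\ell=20r(r+1)$ layers, a number that does not depend on $M$.

Let $\Sigma$ be the graph whose vertices are the layers, two of them being adjacent if they are not anticomplete. We call the following paths of $\Sigma$ its {\it routes}, where $i\in\mathbb Z_5$:
\[
A^i_1\,A^{i+1}_1A^{i+1}_2\cdots A^{i+1}_r,\qquad
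B^i_1\,A^{i+2}_1A^{i+2}_2\cdots A^{i+2}_r,\qquad
A^i_r\cdots A^i_3A^i_2\,B^i_1B^i_2\cdots B^i_r.
\]
Routes of the first two kinds have length $r$, and those of the third kind have length $2r-2$. Each route has one comatched pair of consecutive layers, and its other consecutive pairs are matched.

\begin{lemma}\label{lem:free}
$G_0$ is $r$-twin-free.
\end{lemma}

\noindent{\bf Proof.} Let $L$ be a main layer. For each vertex $v$ of $G_0$, consider the set of indices $k$ such that the vertex $p_k$ of $Q_L$ belongs to $B_{G_0}(v)$. This set is $[r]$ if $v\in L$. If $v=p_j$, it is $[r+j]$ for $j\le r+1$, and $\{j-r,\ldots,2r+1\}$ for $j\ge r+2$. For every other vertex, it is a subset of $[r-1]$. Consequently, any two $r$-twins of $G_0$ belong to the same main layer.

Next, we show that each route is the unique shortest path of $\Sigma$ between its ends. The paths $Q_L$ are pendant in $\Sigma$, so they may be ignored. Then $A^i_3\cdots A^i_r$ is a pendant path attached at $A^i_2$, and $B^i_3\cdots B^i_r$ is a pendant path attached at $B^i_2$. It is therefore enough to check that each of the pairs
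\[
(A^i_1,A^{i+1}_2),\qquad (B^i_1,A^{i+2}_2),\qquad (A^i_2,B^i_2)
\]
is nonadjacent and has only one common neighbor. The relevant neighborhoods among the main layers are
\begin{align*}
N(A^i_1)&=\{A^{i-1}_1,A^{i+1}_1,A^{i-1}_2,A^i_2,B^{i-2}_1,B^i_1,B^{i-2}_2\},&
N(B^i_1)&=\{A^i_1,A^{i+2}_1,A^i_2,B^i_2\},\\
N(A^i_2)&=\{A^i_1,A^{i+1}_1,A^i_3,B^i_1\},&
N(B^i_2)&=\{A^{i+2}_1,B^i_1,B^i_3\}.
\end{align*}
With superscripts taken modulo 5, the three pairs are indeed nonadjacent, and their only common neighbors are $A^{i+1}_1$, $A^{i+2}_1$, and $B^i_1$, respectively.

Every main layer $L$ is an end of a subpath $L=L_0,L_1,\ldots,L_r$ of a route such that the subpath contains the comatched pair of that route. For $A^i_1$ and $B^i_1$, we take a route of the first and the second kind. For the other main layers, we take the subpaths between $A^i_j$ and $B^i_{r+2-j}$, where $2\le j\le r$. By the previous paragraph, every path of length at most $r$ from $L_0$ to $L_r$ in $G_0$ has exactly one vertex in each of $L_0,\ldots,L_r$, in this order. Hence the ball of a vertex $v\in L$ contains all of $L_r$ except for one vertex. That vertex is reached from $v$ by following the edge in each matched pair and the non-edge in the comatched pair. Since this defines a bijection from $L$ to $L_r$, no two vertices of $L$ are $r$-twins. \hfill$\Box$\medskip

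We turn to the induced subgraphs of $G_0$. For $i\in\mathbb Z_5$ and $\omega\in\Omega$, let
\[
\alpha(i,\omega)=\{a^i_j(\omega):j\in[r]\}\quad\text{and}\quad\beta(i,\omega)=\{b^i_j(\omega):j\in[r]\}.
\]
The fifteen layers $A^i_1,B^i_1,A^i_2$ are called {\it key layers}. They are exactly the layers that occur in (E2). We define the {\it supports} of their vertices $a^i_1(\omega)$, $b^i_1(\omega)$, and $a^i_2(\omega)$ to be
\[
\alpha(i+1,f(\omega)),\qquad \alpha(i+2,g(\omega)),\qquad \beta(i,\omega),
\]
respectively. If $H\subseteq G_0$, then a vertex of $H$ in a key layer is {\it supported} if its support is contained in $V(H)$, and {\it unsupported} otherwise. The layers of $H$ are the nonempty intersections of $V(H)$ with the layers of $G_0$. Let $T=(r+2)^{\ell+50}$.

\begin{lemma}\label{lem:support}
Let $H\subseteq G_0$ be $r$-twin-free. Then the following hold.
\begin{enumerate}[label=(\arabic*)]
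\item Each key layer contains at most $T$ unsupported vertices of $H$.
\item If $H$ has $h$ vertices in the union of the layers $A^i_1,B^i_1$ $(i\in\mathbb Z_5)$, then $|H|\le\ell(r+2)^{\ell+h}$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.} Both parts use Lemma \ref{lem:type}, with different choices of $R$. We begin with an arbitrary $R\subseteq V(H)$ and two distinct vertices $v,v'$ of $H$ that have the same layer and the same $R$-type. Let $v_0\cdots v_r$ be the path given by that lemma, and let $L_j$ be the layer of $G_0$ containing $v_j$. We refer to the pairs $(L_j,L_{j+1})$ as {\it steps}.

\noindent{\bf Claim 1.} {\it Every step is, in some order, a pair from {\rm (E1)} or {\rm (E2)}. For $0\le j\le r-2$, the layers $L_j$ and $L_{j+2}$ are distinct and are not complete to each other. At least one step comes from {\rm (E2)}.}\\
\indent If $L_j$ and $L_{j+1}$ were equal or complete to each other, then all vertices of $H$ in $L_{j+1}$ would be within distance $j+1$ of $v$, contrary to Lemma \ref{lem:type}(3). This proves the first assertion. The second holds because $v_j$ and $v_{j+2}$ are nonadjacent. Thus the walk $L_0\cdots L_r$ never immediately reverses a step. Since the pairs in (E1) form disjoint paths of length $r-1$ in $\Sigma$, they cannot provide all $r$ steps. This proves the claim.

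To prove (2), let $R$ consist of the $h$ vertices in its statement. Every pair in (E2) includes a layer of the form $A^i_1$ or $B^i_1$. By Claim 1, the path $v_0\cdots v_r$ would meet $R$, contradicting Lemma \ref{lem:type}(2). Hence distinct vertices in a layer of $H$ have distinct $R$-types, and (2) follows.

To prove (1), we choose $R$ as follows. If a key layer contains at most two vertices of $H$, put these vertices in $R$. If $H$ has at most two edges between $A^i_1$ and $A^i_2$, put their ends in $R$. Then $|R|\le 15\cdot2+5\cdot4=50$. Suppose that (1) fails. Then some key layer contains distinct unsupported vertices $v,v'$ with the same $R$-type. We keep the notation introduced above.

\noindent{\bf Claim 2.} {\it Exactly one step comes from {\rm (E2)}.}\\
\indent Otherwise, choose two such steps $(L_{j-1},L_j)$ and $(L_k,L_{k+1})$ with $j\le k$ and $k-j$ minimum. Then $L_j$ and $L_k$ are key layers, and the steps between them follow one of the paths formed by (E1). Therefore, either $k=j$, or $k=j+1$ and $\{L_j,L_k\}=\{A^i_1,A^i_2\}$ for some $i$. Recall that $v_j\notin R$. So in the first case $H$ has at least three vertices in $L_j$, and in the second case $H$ has at least three disjoint edges between $L_j$ and $L_k$. Now $v_{j-1}$ has only one non-neighbor in $L_j$. In both cases, it follows that two vertices of $H$ in $L_k$ are within distance $k$ of $v$ in $H$. Every vertex of $L_{k+1}$ is adjacent to at least one of these two vertices. This contradicts Lemma \ref{lem:type}(3) for $v_{k+1}$ and proves the claim.

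We next show that $L_0\cdots L_r$ is a subpath of a route, traversed in one of its two directions. Let $(J,K)$ be its unique pair from (E2), written in the order used there. The layer $K$ is the first layer of a path formed by (E1), and on the side of $K$ the walk can only follow that path. If $J=A^i_1$ or $J=B^i_1$, then by (E3) the only layer matched to $J$ in (E1) is complete to $K$. By Claim 1, $J$ is then an end of the walk. If $J=A^i_2$, then $A^i_1$ is complete to $K$, so on the side of $J$ the walk can only follow $A^i_2A^i_3\cdots A^i_r$. In each case the walk lies in the route through $(J,K)$.

Finally, we use the fact that $L_0$ is a key layer. A route of the first or second kind has length $r$, and its end other than $J$ is not a key layer because $r\ge3$. In a route of the third kind, the only key layers are $J=A^i_2$ and $K=B^i_1$. Here $K$ is at distance $r-1$ from both ends, while $J$ is at distance $r-2$ from the end $A^i_r$. Thus, in every case, $L_0=J$, $L_1=K$, and $L_1\cdots L_r$ is the path formed by (E1) that begins at $K$. By Lemma \ref{lem:type}(1), $v_1$ is the non-neighbor of $v'$ in $K$. Hence $\{v_1,\ldots,v_r\}$ is the support of $v'$. This is impossible since $v'$ is unsupported, and (1) follows. \hfill$\Box$\medskip

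\noindent{\bf Proof of Theorem \ref{thm:gap3}}. Let $c=\ell(r+2)^{\ell+160T}$, which depends only on $r$. Take any $M\ge\ell c$ and construct $G_0$ as above. Then $|G_0|\ge|\Gamma|>M$. By Lemmas \ref{lem:gap} and \ref{lem:free}, it suffices to prove that $|H|\le c$ for every $r$-twin-free $H\subseteq G_0$ with $|H|\le M$.

Define two permutations of $\mathbb Z_5\times\Omega$ by
\[
\varphi(i,\omega)=(i+1,f(\omega))\quad\text{and}\quad\psi(i,\omega)=(i+2,g(\omega)).
\]
Let $D$ be the graph on $\mathbb Z_5\times\Omega$ in which each $x$ is joined to $\varphi(x)$ and $\psi(x)$. The projection onto $\Omega$ maps the four edges of $D$ at $(i,\omega)$ bijectively onto the four edges of $\Gamma$ at $\omega$. Hence a cycle of $D$ projects to a closed walk of $\Gamma$ that never immediately reverses an edge. Such a walk contains a cycle, so $D$ has girth greater than $M$.

Let $F$ be the set of pairs $(i,\omega)$ with $\alpha(i,\omega)\subseteq V(H)$. Since $|F|\le|H|\le M$, the graph $D[F]$ is a forest. Let $x=(i,\omega)\in F$. If $\varphi(x)\notin F$, then $a^i_1(\omega)$ is unsupported. If $\psi(x)\notin F$, then either $a^i_2(\omega)$ is unsupported, or $b^i_1(\omega)$ belongs to $H$ and is unsupported. By Lemma \ref{lem:support}(1), $H$ has at most $15T$ unsupported vertices, so $D[F]$ has at least $2|F|-15T$ edges. As $D[F]$ is a forest, we conclude that $|F|\le15T$.

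Distinct supported vertices of a layer $A^i_1$ or $B^i_1$ have distinct supports, each of the form $\alpha(x)$ with $x\in F$. Therefore, each of these ten layers contains at most $|F|+T\le16T$ vertices of $H$. Now Lemma \ref{lem:support}(2) gives $|H|\le c$, which proves the theorem. \hfill$\Box$

\subsection{Radius two}

A path of length two has only one internal vertex, so the branching used above is not available when $r=2$. We use a counting argument instead. Vertices will be distinguished by the sets of colors that appear among their neighbors in a bipartite graph. There are few colors, so only few vertices with at most two neighbors can be distinguished from one another. On the other hand, such vertices make up a constant fraction of every subgraph of intermediate order.

Let $t$ be a positive multiple of 3, and let
\[
q=2^{t/3}\quad\text{and}\quad M=\lfloor q/(20t)^4\rfloor.
\]
Let $X_1,\ldots,X_t,Y_1,\ldots,Y_t$ be disjoint sets of size $q$, and let $X=X_1\cup\cdots\cup X_t$ and $Y=Y_1\cup\cdots\cup Y_t$. Given a bipartite graph $J$ with sides $X$ and $Y$, define, for $x\in X$ and $y\in Y$,
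\[
\sigma(x)=\{i\in[t]:N_J(x)\cap Y_i\ne\emptyset\}\quad\text{and}\quad\sigma(y)=\{i\in[t]:N_J(y)\cap X_i\ne\emptyset\}.
\]
The estimate for part (3) of the next lemma is the standard argument showing that random graphs are locally sparse, which goes back to Erd\H{o}s \cite{erdos}.

\begin{lemma}\label{lem:random}
If $t$ is sufficiently large, then $J$ can be chosen so that the following hold.
\begin{enumerate}[label=(\arabic*)]
\item On each side, the sets $\sigma(v)$ are pairwise distinct, and none of them is $\emptyset$ or $[t]$.
\item For all distinct $i,j\in[t]$, each side has a vertex $v$ with $|\sigma(v)\cap\{i,j\}|=1$.
\item For every $m\in[M]$, every set of $m$ vertices spans fewer than $5m/4$ edges of $J$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.} Choose each edge between $X$ and $Y$ independently with probability $p=1-2^{-1/q}$. Then $p\le1/q$ and $(1-p)^q=1/2$. Thus, on either side, the sets $\sigma(v)$ are $tq$ independent uniformly random subsets of $[t]$. The probability that (1) fails is at most $(t^2q^2+4tq)2^{-t}$, and the probability that (2) fails is at most $t^22^{-tq}$. Both tend to zero as $t$ grows.

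Let $m\in[M]$ and $k=\lceil5m/4\rceil$. A set of $m$ vertices contains at most $m^2/4$ possible edges. Since $m\le q$, the probability that it spans at least $k$ edges is at most
\[
\Big(\frac{em^2p}{4k}\Big)^k\le\Big(\frac mq\Big)^k\le\Big(\frac mq\Big)^{5m/4}.
\]
There are at most $(2etq/m)^m$ such sets. Therefore, (3) fails with probability at most
\[
\sum_{m=1}^M\Big(2et\,(m/q)^{1/4}\Big)^m\le\sum_{m\ge1}\Big(\frac e{10}\Big)^m<\frac12.
\]
For large $t$, all three properties hold simultaneously with positive probability. \hfill$\Box$\medskip

\noindent{\bf Proof of Theorem \ref{thm:gap2}}. Let $t$ be a multiple of 3 that is large enough for Lemma \ref{lem:random} and for the inequalities $M\ge100t^2$ and $M\ge2^{t/4}$. Let $J$ be the graph given by that lemma. Construct $G_0$ from $J$ by turning $X$ and $Y$ into cliques, adding two new cliques $U=\{u_1,\ldots,u_t\}$ and $W=\{w_1,\ldots,w_t\}$, and making $u_i$ complete to $X_i$ and $w_i$ complete to $Y_i$ for every $i\in[t]$. All balls in this proof have radius two.

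\noindent{\bf Claim 1.} {\it $G_0$ is $2$-twin-free.}\\
\indent The ball of $x\in X$ contains $U$ and meets $W$ in $\{w_i:i\in\sigma(x)\}$, which is a nonempty proper subset of $W$. The ball of $u_i$ contains $U$, avoids $W$, and meets $Y$ in $\{y\in Y:i\in\sigma(y)\}$. Symmetric statements hold for the vertices of $Y$ and $W$. Hence the intersections of a ball with $U$ and $W$ determine which of the four cliques contains its center. Lemma \ref{lem:random}(1) excludes 2-twins within $X$ or $Y$, and Lemma \ref{lem:random}(2) excludes them within $U$ or $W$. This proves the claim.

Now let $H\subseteq G_0$ be 2-twin-free with $|H|\le M$, and let $S=V(H)\cap(X\cup Y)$.

\noindent{\bf Claim 2.} {\it At most $4t^2$ vertices have degree at most two in $J[S]$.}\\
\indent For each $x\in S\cap X$, record the set $\sigma_H(x)=\{i\in[t]:N_H(x)\cap Y_i\ne\emptyset\}$, and also whether $x$ has a neighbor in $U\cap V(H)$. Suppose that distinct $x,x'\in S\cap X$ have the same record. We show that every $z\in B_H(x)$ belongs to $B_H(x')$. This is clear if $z$ is equal or adjacent to $x$, since $x$ and $x'$ are adjacent. Otherwise $z\notin X$, and $H$ has a path $xvz$. If $v\in X$, then $v$ is equal or adjacent to $x'$. If $v\in U$, then $z\in U$, and $x'$ has a neighbor in the clique $U\cap V(H)$. If $v\in Y_i$, then $z\in Y\cup\{w_i\}$, and $x'$ has a neighbor in $Y_i\cap V(H)$, which is equal or adjacent to $z$. In all cases $z\in B_H(x')$. By symmetry, $x$ and $x'$ are 2-twins in $H$, a contradiction.

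Thus the records are distinct. A vertex $x\in S\cap X$ of degree at most two in $J[S]$ satisfies $|\sigma_H(x)|\le2$, so there are at most $2\big(1+t+\binom t2\big)\le2t^2$ such vertices. The same bound holds in $S\cap Y$, and the claim follows.

By Lemma \ref{lem:random}(3), the degrees in $J[S]$ sum to at most $5|S|/2$. Hence at most $5|S|/6$ vertices have degree at least three, and Claim 2 gives $|S|\le24t^2$. Consequently, $|H|\le24t^2+2t\le25t^2$.

We now apply Lemma \ref{lem:gap} with $\ell=4$ and $c=25t^2$. It yields a connected 2-twin-free graph $G$ with $|G|>M\ge2^{t/4}$ such that every 2-twin-free $H\subset G$ satisfies
\[
|H|\le25t^2\le400(\log_2|G|)^2.
\]
Since $t$ can be arbitrarily large, the proof is complete. \hfill$\Box$\medskip

We do not know whether the bound in Theorem \ref{thm:gap2} can be replaced by a constant.

\end{document}
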